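\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}

\begin{document}

\title[Nowhere-differentiability by symmetry]{Nowhere-differentiability of the
solution map of Euler equations by symmetry and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{76, 35}
\keywords{Euler equations, solution map, nowhere-differentiability,
non-uniform dependence, Galilean invariance}

\begin{abstract}
We give a short proof of the theorem of Inci and Li that the time $T$ solution
map of the 2D Euler equations on $H^k(\T^2)$ ($k>2$) is nowhere locally
uniformly continuous and nowhere Fr\'echet differentiable. The proof combines
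Galilean invariance with the $L^2$ and $H^1$ energy estimates for the
difference of two solutions. It applies without change in 3D. Using the
scaling symmetry instead of the Galilean one, we also treat 2D and 3D domains
with boundary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

An ideal incompressible fluid in a bounded spatial domain $S$ of dimension
$d\in\{2,3\}$ obeys the Euler equations
\begin{equation}\label{euler}
 u_t+(u\cdot\nabla)u=-\nabla p,\quad \dv u=0,\quad u(0)=u_0 ,
\end{equation}
for the velocity $u$ and the pressure $p$. Our main case is the torus
$S=\T^d=(\R/2\pi\mathbb Z)^d$. We also allow $S$ to be a periodic channel
$\T^{d-1}\times(0,1)$ or a smooth bounded domain in $\R^d$. For $k>d/2+1$, let
$H^k_\sigma$ be the space of divergence free $H^k$ vector fields on $S$ that
are tangent to the boundary, if there is one. Fix $T>0$. A solution will always
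mean a solution in $C([0,T];H^k_\sigma)\cap C^1([0,T];H^{k-1})$.

The only result on \eqref{euler} that we quote is classical well-posedness
\cite{ebin_marsden,bourguignon_brezis,kato_lai,wolibner,holder}, in the
following form.
\begin{itemize}
\item[(W)] The set $U_T\subseteq H^k_\sigma$ of initial values admitting a
solution on $[0,T]$ is open, and $U_T=H^k_\sigma$ if $d=2$. The solution is
unique, and $\sup_{0\le t\le T}\|u(t)\|_{H^k}$ is a locally bounded function of
$u_0\in U_T$.
\end{itemize}
On the torus $k$ is any real number above $d/2+1$. For domains with boundary we
quote (W) for integer $k$, although our proofs apply to every real $k>d/2+1$
for which it holds. The solution map is
\[
 \Phi_T:U_T\to H^k_\sigma,\quad u_0\mapsto u(T).
\]
The purpose of this note is to give a simple proof of the following theorem.

\begin{Th}[Inci and Li \cite{inci_li}]\label{th_main}
For all real $k>2$ and $T>0$, the map
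$\Phi_T:H^k_\sigma(\T^2;\R^2)\to H^k_\sigma(\T^2;\R^2)$ is not uniformly
continuous on any nonempty open set, and is not Fr\'echet differentiable at any
point.
\end{Th}

Thus the growth of small $H^k$ perturbations of a flow is never described to
first order by a bounded linear operator. This is called rough dependence on
initial data in \cite{Li17}.

Inci and Li write their proof for $\T^2$, remark that the result holds on other
bounded 2D domains, and leave the 3D case open. Our method covers these cases
too.

\begin{Th}\label{th_general}
For $d\in\{2,3\}$ and every $S$, $k$ and $T$ as above, the map
$\Phi_T:U_T\to H^k_\sigma$ is not uniformly continuous on any nonempty open
set, and is not Fr\'echet differentiable at any point.
\end{Th}

Himonas and Misio\l ek \cite{himonas} showed that the solution map is not
uniformly continuous on bounded sets. Their periodic examples are explicit
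waves of frequency $n$ carried by a constant velocity of size $1/n$. The same
device is well known for dispersive equations; see
\cite{koch_tzvetkov,molinet} and the account in \cite{robert}. Inci \cite{inci}
proved both ``nowhere'' statements on $\R^d$. His proof and that of
\cite{inci_li} rest on the analyticity of the exponential map on a group of
Sobolev diffeomorphisms, a dense set of data where its differential does not
vanish, a second order Taylor expansion, and estimates for compositions.
Misio\l ek, Vu and Yoneda \cite{mvy} recently followed this route for the
generalized SQG equations. The work closest in spirit to ours is that of
Bourgain and Li \cite{bourgain_li}, who used localized Galilean boosts to prove
non-uniform continuity in $H^s(\R^d)$, $s\ge0$. They also proved
nowhere-uniform continuity and, as recounted in \cite{mvy}, outlined a strategy
for it for Galilean invariant equations. We take the idea of boosting a wave
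from these papers. The short argument of Section \ref{section_diff} and the
idea of using concentrated pulses in Section \ref{section_boundary} come from
\cite{inci,inci_li}.

Our simplification is that the evolution of the wave never has to be computed
or approximated. Let $u_0$ be arbitrary and let $e_n$ be a shear wave of
frequency $n$ with $\|e_n\|_{H^k}=1$. Consider
\[
 D_n=\Phi_T(u_0+Re_n)-\Phi_T(u_0-Re_n).
\]
The two lowest energy estimates give $\|D_n\|_{L^2}\lesssim Rn^{-k}$ and
$\|D_n\|_{H^1}\gtrsim Rn^{1-k}$. The interpolation inequality, read as a lower
bound for the highest norm, then forces $\|D_n\|_{H^k}\gtrsim R$. On the other
hand, a Galilean transformation of size $1/n$ turns $-e_n$ into $e_n$ at time
$0$, and merely adds a small constant at time $T$. This produces nearby initial
values with distant images.

The proof on the torus, and with it the proof of Theorem \ref{th_main}, is
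complete at the end of Section \ref{section_diff}. It uses no flow map, no
vorticity and no smoothing of $u_0$. Section \ref{section_boundary} is needed
only when $S$ has a boundary.

\section{Two energy estimates for Euler equations}\label{section_energy}

We write $\|\cdot\|_s$ for the $H^s$ norm and $B_R(u_0)$ for open balls in
$H^k_\sigma$. On the torus we take $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2}$.
Recall the imbedding $H^k\subseteq C^1$ and the interpolation inequality
\begin{equation}\label{interpolation}
 \|f\|_s\le C\|f\|_0^{1-s/k}\|f\|_k^{s/k},\quad 0\le s\le k .
\end{equation}
On the torus, \eqref{interpolation} is H\"older's inequality for the Fourier
coefficients, and $C=1$. Since $k>d/2+1$, we can fix $\alpha\in(0,1)$ with
$d/2-\alpha\le k-2$. The inequalities of H\"older and Sobolev then give
\begin{equation}\label{product}
 \|fg\|_0\le\|f\|_{L^{2d/(d-2\alpha)}}\|g\|_{L^{d/\alpha}}
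 \le C\|f\|_\alpha\|g\|_{k-2}.
\end{equation}

\begin{Lemma}\label{lemma_energy}
Let $u,v$ be solutions whose $H^k$ norms are at most $M$ on $[0,T]$, and let
$w=v-u$. There is $K=K(M,T,k,S)$ such that for $0\le t\le T$
\begin{itemize}
\item[(a)] $\|w(t)\|_0\le K\|w(0)\|_0$;
\item[(b)] $\|w(t)\|_1\ge K^{-1}\|w(0)\|_1$, if $S=\T^d$.
\end{itemize}
\end{Lemma}

\begin{proof}
With $q$ the difference of the pressures,
\begin{equation}\label{difference}
 w_t+(u\cdot\nabla)w+(w\cdot\nabla)v=-\nabla q .
\end{equation}
Every term lies in $C([0,T];H^{k-1})\subseteq C([0,T];H^1)$, which justifies
the computations below. Take the $L^2$ product with $w$. The terms
$(u\cdot\nabla)w$ and $\nabla q$ contribute nothing, because $u$ and $w$ are
divergence free and tangent to the boundary. Hence
\[
 \Big|\frac12\frac{d}{dt}\|w\|_0^2\Big|
 \le\|\nabla v\|_{L^\infty}\|w\|_0^2\le CM\|w\|_0^2 ,
\]
and Gronwall's inequality gives (a).

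On the torus, apply $\partial_j$ to \eqref{difference}, take the $L^2$ product
with $\partial_jw$, and sum over $j$. The terms $(u\cdot\nabla)\partial_jw$ and
$\nabla\partial_jq$ drop out in the same way. By \eqref{product},
\begin{align*}
 \Big|\frac12\frac{d}{dt}\|\nabla w\|_0^2\Big|
 &\le\big(\|\nabla u\|_{L^\infty}+\|\nabla v\|_{L^\infty}\big)\|\nabla w\|_0^2
   +\big\||w|\,|\nabla^2v|\big\|_0\|\nabla w\|_0\\
 &\le CM\|w\|_1^2 .
\end{align*}
Adding the two estimates gives $\frac{d}{dt}\|w\|_1^2\ge-CM\|w\|_1^2$, and (b)
follows.
\end{proof}

\section{Nowhere-uniform continuity on the torus}\label{section_nonuniform}

We prove the first assertion of the theorems in a quantitative form.

\begin{Prop}\label{prop_nonuniform}
Let $S=\T^d$ and $u_0\in U_T$. There are $R_\ast,C_\ast>0$ such that for every
$0<R<R_\ast$ one can find sequences $(a_n)$, $(b_n)$ in
$B_{2R}(u_0)\subseteq U_T$ with
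\begin{equation}\label{linear_estimate}
 \|a_n-b_n\|_k\to0,\qquad
 \liminf_{n\to\infty}\|\Phi_T(a_n)-\Phi_T(b_n)\|_k\ge C_\ast R .
\end{equation}
In particular, $\Phi_T$ is not uniformly continuous on any neighborhood of
$u_0$.
\end{Prop}

\begin{proof}
By (W), there are $R_\ast$ and $M$ such that all solutions starting in
$B_{2R_\ast}(u_0)$ exist on $[0,T]$ and have $H^k$ norm at most $M$ there. Let
$K$ be given by Lemma \ref{lemma_energy}, and let $0<R<R_\ast$.

Let $e_n$ be the field $\cos(nx_1)\,\mathbf j$, normalized so that
$\|e_n\|_k=1$. Here $\mathbf i,\mathbf j$ denote the first two coordinate
vectors. This field is divergence free, and with $N=\sqrt{1+n^2}$ we have
$\|e_n\|_0=N^{-k}$ and $\|e_n\|_1=N^{1-k}$. By Lemma \ref{lemma_energy}, the
difference
\[
 D_n=\Phi_T(u_0+Re_n)-\Phi_T(u_0-Re_n)
\]
satisfies $\|D_n\|_0\le2RKN^{-k}$ and $\|D_n\|_1\ge2RK^{-1}N^{1-k}$. When these
bounds are inserted in \eqref{interpolation} with $s=1$, the powers of $N$
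cancel:
\begin{equation}\label{lower}
 \|D_n\|_k\ge\frac{\|D_n\|_1^k}{\|D_n\|_0^{k-1}}\ge2K^{1-2k}R=:C_\ast R .
\end{equation}

If $(u,p)$ solves the Euler equations and $c\in\R^d$, then so does the pair
\[
 u\big(t,x+(T-t)c\big)+c,\qquad p\big(t,x+(T-t)c\big).
\]
Indeed, the time derivative gains the term $-(c\cdot\nabla)u$ and the
nonlinearity gains the term $(c\cdot\nabla)u$. Evaluating at $t=0$ and $t=T$,
we find
\begin{equation}\label{galilei}
 \Phi_T\big(f(\cdot+Tc)+c\big)=\Phi_T(f)+c,\quad f\in U_T .
\end{equation}
Take $c_n=\frac{\pi}{nT}\,\mathbf i$, so that $e_n(\cdot+Tc_n)=-e_n$, and put
\[
 a_n=u_0+Re_n,\qquad b_n=u_0(\cdot+Tc_n)+Re_n+c_n .
\]
Translations of the fixed field $u_0$ are continuous in $H^k$, so
\[
 \|a_n-b_n\|_k\le\|u_0-u_0(\cdot+Tc_n)\|_k+\|c_n\|_k\to0 .
\]
In particular both sequences lie in $B_{2R}(u_0)$ once finitely many terms are
dropped. By \eqref{galilei} with $f=u_0-Re_n$,
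\[
 \Phi_T(a_n)-\Phi_T(b_n)=D_n-c_n ,
\]
and \eqref{linear_estimate} follows from \eqref{lower}.
\end{proof}

\section{Nowhere-differentiability}\label{section_diff}

As in \cite{inci,inci_li}, the second assertion follows because the lower bound
in \eqref{linear_estimate} is linear in $R$. This step works on any $S$.

\begin{Prop}\label{prop_diff}
If the conclusion of Proposition \ref{prop_nonuniform} holds at $u_0$, then
$\Phi_T$ is not Fr\'echet differentiable at $u_0$.
\end{Prop}

\begin{proof}
Suppose that the bounded operator $L$ is the derivative at $u_0$. For some
$0<R<R_\ast$ and all $a\in B_{2R}(u_0)$ we then have
\[
 \|\Phi_T(a)-\Phi_T(u_0)-L(a-u_0)\|_k\le C_\ast R/4 .
\]
Applying this to $a_n$ and $b_n$ gives
\[
 \|\Phi_T(a_n)-\Phi_T(b_n)\|_k\le\|L(a_n-b_n)\|_k+C_\ast R/2 .
\]
The right side tends to $C_\ast R/2$, contradicting \eqref{linear_estimate}.
\end{proof}

This proves Theorem \ref{th_main}, and also Theorem \ref{th_general} for
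$S=\T^3$.

\section{Domains with boundary}\label{section_boundary}

A general domain has no Galilean symmetry, but $\lambda u(\lambda t)$ is still
a solution whenever $u$ is. This symmetry lets us compare one solution at two
nearby times. We therefore replace the wave by a pulse so narrow that it moves
off itself between these times. By Proposition \ref{prop_diff}, the following
statement completes the proof of Theorem \ref{th_general}.

\begin{Prop}\label{prop_boundary}
Proposition \ref{prop_nonuniform} holds for every domain $S$ of Section
\ref{section_introduction}.
\end{Prop}

\begin{proof}
Choose $R_\ast$ and $M$ as before and let $0<R<R_\ast$. Fix a nonzero
divergence free $g\in C_c^\infty(\R^d;\R^d)$; then $\curl g\ne0$. Constants $C$
depend only on $M,T,k,S,g$. The symbol $o(\cdot)$ refers to $n\to\infty$,
uniformly in $t$, with all other choices fixed.

\emph{Step 1: the pulses.} Pick $f\ne0$ in $B_{R/2}(u_0)$. Let $u$ be the
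solution starting at $f$ and let $\varphi$ be its flow,
$\varphi_t=u\circ\varphi$, $\varphi(0)=\mathrm{id}$. Since $u$ is $C^1$ and
tangent to the boundary, each $\varphi(t)$ is a $C^1$ diffeomorphism of $S$.
Conservation of energy gives $u(T)\ne0$, so $\varphi_t(T,x_\ast)\ne0$ at some
interior point $x_\ast$. Hence for all $\lambda<1$ close enough to $1$,
\begin{equation}\label{moves}
 \varphi(\lambda T,x_\ast)\ne\varphi(T,x_\ast).
\end{equation}
For large $n$, the pulse $g_n(x)=n^{d/2-k}g(n(x-x_\ast))$ is compactly
supported in $S$. It satisfies $\|g_n\|_j\le Cn^{j-k}$ for integers
$0\le j\le k+1$, and by interpolation for $j=k$. After multiplying $g$ by a
constant independent of $R$, $f$ and $x_\ast$, we have $\|g_n\|_k\le1$.

Let $v_n$ be the solution starting at $f+Rg_n\in B_{3R/2}(u_0)$, and put
$w_n=v_n-u$ and $\theta_n=\curl w_n$. Lemma \ref{lemma_energy}(a),
\eqref{interpolation} and the bound $\|w_n\|_k\le2M$ give
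\begin{equation}\label{small}
 \|w_n(t)\|_0\le CRn^{-k},\qquad \|w_n(t)\|_\alpha=o(n^{1-k}),
\end{equation}
whereas $\|\theta_n(0)\|_0=Rn^{1-k}\|\curl g\|_{L^2}$.

\emph{Step 2: the pulses follow the flow.} Let $\chi_0\in C^1_c(S;[0,1])$ and
$\chi(t)=\chi_0\circ\varphi(t)^{-1}$, so that $\chi_t+u\cdot\nabla\chi=0$. The
curl of \eqref{difference} gives
\[
 |(\partial_t+u\cdot\nabla)(\chi\theta_n)|
 \le C\big(\chi|\nabla w_n|+|w_n|\,|\nabla^2v_n|\big).
\]
For the compactly supported field $h=\chi w_n$ we have
$\|\nabla h\|_0^2=\|\curl h\|_0^2+\|\dv h\|_0^2$, whence
\[
 \|\chi\nabla w_n\|_0\le\|\chi\theta_n\|_0
 +C\|\nabla\chi\|_{L^\infty}\|w_n\|_0 .
\]
Together with \eqref{product} and \eqref{small}, these bounds yield
\[
 \Big|\frac{d}{dt}\|\chi\theta_n\|_0^2\Big|
 \le C\|\chi\theta_n\|_0^2+o(n^{2-2k}).
\]
By Gronwall's inequality in both time directions,
\begin{equation}\label{local}
 \|(\chi\theta_n)(t)\|_0\le C\|(\chi\theta_n)(t')\|_0+o(n^{1-k}),
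 \quad t,t'\in[0,T].
\end{equation}

Fix $\lambda$ as in \eqref{moves}, and choose $\psi\in C_c^1(S;[0,1])$ equal to
$1$ near $\varphi(T,x_\ast)$ and to $0$ near $\varphi(\lambda T,x_\ast)$. For
large $n$, we have $\psi\circ\varphi(T)=1$ and $\psi\circ\varphi(\lambda T)=0$
on the support of $g_n$. Using these two functions as $\chi_0$ in
\eqref{local}, we get for large $n$
\[
 \|\psi\theta_n(T)\|_0\ge C^{-1}Rn^{1-k},\qquad
 \|\psi\theta_n(\lambda T)\|_0=o(n^{1-k}).
\]
So $D_n=w_n(T)-w_n(\lambda T)$ satisfies $\|D_n\|_1\ge C^{-1}Rn^{1-k}$ for
large $n$, while $\|D_n\|_0\le CRn^{-k}$ by \eqref{small}. As in \eqref{lower},
we obtain an index $n=n(\lambda)$ with $\|D_n\|_k\ge C_\ast R$, where
$C_\ast>0$ depends on neither $R$ nor $\lambda$.

\emph{Step 3: scaling.} With this $n$, put $a=f+Rg_n$ and $b=\lambda a$. Then
$\|a-b\|_k\le(1-\lambda)M$, so $a,b\in B_{2R}(u_0)$ for $\lambda$ near $1$. The
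solution starting at $b$ is $\lambda v_n(\lambda t)$, and therefore
\[
 \Phi_T(a)-\Phi_T(b)
 =D_n+\big(u(T)-u(\lambda T)\big)+(1-\lambda)v_n(\lambda T).
\]
As $\lambda\uparrow1$, the last two terms tend to $0$ in $H^k$, because
$u\in C([0,T];H^k)$ and $\|v_n\|_k\le M$. Letting $\lambda$ run through a
sequence increasing to $1$ gives \eqref{linear_estimate}.
\end{proof}

On the torus, the pulses $g_n$ have mean zero and scaling preserves this
property. The last proof, with $f$ of mean zero, thus shows that both theorems
remain true when $\Phi_T$ is restricted to fields of mean zero.

\end{document}
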